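# A short proof of the essential and weak essential norm estimates for integration operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laitila, Miihkinen and Nieminen estimated the essential norm of $T_gf(z)=\int_0^z fg'$ on $H^p$, $BMOA$ and $VMOA$, and its weak essential norm on $H^1$, $BMOA$ and $VMOA$. We give a short proof of all these estimates. On $H^p$ we compare three moments of a test function. On $BMOA$ and $VMOA$ we take the logarithm of a sum of Cauchy kernels and apply Mazur's theorem.

## 1. Introduction

Let $m$ be normalized arc length on the unit circle $\mathbb T$, let $dA$ be normalized area measure on the unit disc $\mathbb D$, and let $\|\cdot\|_p$ be the norm of $L^p(m)$ or $H^p$. With $\sigma_a(z)=(a-z)/(1-\bar az)$, put
$$
\|g\|_*=\sup_{a\in\mathbb D}\|g\circ\sigma_a-g(a)\|_2,\qquad
\|g\|_{*,\log}=\sup_{a\in\mathbb D}\,\log\frac2{1-|a|}\;\|g\circ\sigma_a-g(a)\|_2 .
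$$
The analytic functions for which these seminorms are finite form $BMOA$ and $LMOA$. The norms are obtained by adding $|g(0)|$. The closed subspaces $VMOA$ and $LMOA_0$ are defined by requiring the expression under the supremum to tend to $0$ as $|a|\to1$. Distances to $VMOA$ and $LMOA_0$ are measured in $BMOA$ and $LMOA$, respectively.

Let
$$T_gf(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta .$$
Write $\|T\|_e$ and $\|T\|_w$ for the distances from an operator $T$ to the compact and to the weakly compact operators. The sign $\simeq$ denotes equivalence up to constants independent of the function involved.

**Theorem** (Laitila–Miihkinen–Nieminen [7, Theorems 1 and 2]).

**(i)** *Let $g\in BMOA$ and $1\le p<\infty$. Then*
$$\|T_g:H^p\to H^p\|_e\simeq\operatorname{dist}(g,VMOA)\simeq\|T_g:H^1\to H^1\|_w .$$
*In particular, $T_g$ is weakly compact on $H^1$ if and only if it is compact, if and only if $g\in VMOA$.*

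**(ii)** *Let $g\in LMOA$, and let $X$ be $BMOA$ or $VMOA$. Then*
$$\|T_g:X\to X\|_e\simeq\|T_g:X\to X\|_w\simeq\operatorname{dist}(g,LMOA_0).$$
*In particular, $T_g$ is weakly compact on $X$ if and only if it is compact, if and only if $g\in LMOA_0$.*

### Previous work

Boundedness and compactness of $T_g$ were characterized by Aleman and Siskakis [3] on $H^p$, and by Siskakis and Zhao [15] on $BMOA$ and $VMOA$. Rättyä [14] estimated the essential norm on $H^2$. The upper bounds in the theorem follow at once from [3] and [15], so its content is the lower bounds.

For (i), the proof in [7] combines a lower estimate of Aleman and Cima [2], a distance formula for exponents below $1$ based on the John–Nirenberg theorem, and a localization lemma. Miihkinen [9] later showed that a non-compact $T_g$ fixes a copy of $\ell^p$ in $H^p$. Moreno [10] extended the essential norm estimate to fractional operators and to all $0<p<\infty$.

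For (ii), the proof in [7] uses a weighted subordination principle, Leĭbov's construction [8] of copies of $c_0$ in $VMOA$, and the Dunford–Pettis property of $c_0$. The qualitative statement was also proved by Blasco et al. [4]. Perfekt [13] gave a short deduction of it from a general weak compactness criterion, whose proof again extracts a copy of $c_0$. The recent quantitative analogue for Dirichlet series by Tong, Wang and Yuan [16] also uses Leĭbov's lemma. Papadimitrakis [11] proved the qualitative analogue for Hankel operators by duality and a two-case construction of a $BMOA$ function that is large at a sequence of points.

### What is new

The theorem is not new. Our contribution is a proof of its full statement with the following replacements.

| Step | In [7] | Here |
|---|---|---|
| Distance to $VMOA$ and $LMOA_0$ | Two lemmas, using reverse Hölder, subordination and weighted subordination | One average over rotations |
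| Lower bounds on $H^p$ | The Aleman–Cima estimate, and a separate localization lemma for $p=1$ | One level set, which serves for every $p$ and for both essential norms |
| Lower bounds on $BMOA$ and $VMOA$ | Successive subsequences, Leĭbov's lemma, the Dunford–Pettis property of $c_0$ | The explicit functions (7) and Mazur's theorem |

No duality, bidual or basic sequence argument is used. The constant in the lower bound for $H^p$ is independent of $p$.

Several ingredients have precedents. The moment argument is of Paley–Zygmund type. It is classical that the logarithm of a function with positive real part lies in $BMOA$; compare the real-variable theorem of Coifman and Rochberg [5]. Making one function large at many places at once is the strategy of [4] and [11]. Testing on differences of logarithms, and using uniform integrability on $H^1$, are ideas we keep from [7]. Lemma 1 below is a form of known distance formulas [7, 12], and we prove it directly.

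## 2. Preliminaries

### Quoted results

For an arc $I\subset\mathbb T$, write $|I|=m(I)$ and $Q(I)=\{r\zeta:\zeta\in I,\ 1-|I|<r<1\}$, and define the seminorm
$$q_I(f)=\Big(\frac1{|I|}\int_{Q(I)}|f'(z)|^2(1-|z|^2)\,dA(z)\Big)^{1/2}.$$

We use Mazur's theorem, that the weak and norm closures of a convex set coincide. We also quote the following three facts. All three predate [7] and are used there too.

**(A) Carleson measure form of the norms** ([6, Ch. VI, §3], [15, Lemma 3.4]). We have
$$\|f\|_*\simeq\sup_Iq_I(f),\qquad \|f\|_{*,\log}\simeq\sup_I\,\log\frac2{|I|}\;q_I(f).$$
Let $K$ be an absolute constant valid in all four inequalities.

**(B) Sufficient conditions for boundedness and compactness** ([3], [15, §3]). For $1\le p<\infty$ we have $\|T_g\|_{H^p\to H^p}\le C_p\|g\|_*$, and $T_g$ is compact on $H^p$ if $g\in VMOA$. For $X=BMOA$ or $VMOA$ we have $\|T_g\|_{X\to X}\le C\|g\|_{*,\log}$, and $T_g$ is compact on $X$ if $g\in LMOA_0$.

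**(C) Uniform integrability** ([1, Theorem 5.2.9]). If $W\subset L^1(m)$ is relatively weakly compact, then $\sup_{f\in W}\int_E|f|\,dm\to0$ as $m(E)\to0$.

No lower estimate for $T_g$ is quoted.

### Two elementary lemmas

Since $\int_{\mathbb D}|f'|^2(1-|z|^2)\,dA=\sum_k\frac k{k+1}|\hat f(k)|^2$ and $(T_gf)'=fg'$, we have
$$
|I|\,q_I(f)^2\le\|f\|_2^2,\qquad q_I(T_gf)\ge q_I(g)\inf_{Q(I)}|f|. \tag{1}
$$
Also, every function $h$ analytic near $\overline{\mathbb D}$ belongs to $LMOA_0\subset VMOA$, because
$$\|h\circ\sigma_a-h(a)\|_2\le\|h'\|_\infty\|\sigma_a-a\|_2=\|h'\|_\infty\sqrt{1-|a|^2}.$$

Let $(Y,Y_0,w(t))$ denote either $(BMOA,VMOA,1)$ or $(LMOA,LMOA_0,\log(2/t))$. Put $c_0=1/(4K)$.

**Lemma 1.** *For every $g\in Y$ there are arbitrarily short arcs $I$ with*
$$w(|I|)\,q_I(g)\ge c_0\operatorname{dist}(g,Y_0).$$

*Proof.* Fix $0<\eta<1$ and let $\alpha=\sup_{|I|\le\eta}w(|I|)q_I(g)$. For $0<r<1$, the dilation $g_r(z)=g(rz)$ lies in $Y_0$. It is an average of rotations of $g$:
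$$g_r(z)=\int_{\mathbb T}g(\zeta z)P_r(\zeta)\,dm(\zeta),$$
where $P_r$ is the Poisson kernel. Minkowski's inequality gives $q_I(g_r)\le\sup_{\zeta\in\mathbb T}q_{\zeta I}(g)$. Using this for short arcs and (1) for long arcs, we get
$$
w(|I|)\,q_I(g-g_r)\le
\begin{cases}2\alpha,&|I|\le\eta,\\[2pt] w(\eta)\,\eta^{-1/2}\|g-g_r\|_2,&|I|>\eta.\end{cases}
$$
The second bound tends to $0$ as $r\to1$. Since $g_r(0)=g(0)$, (A) gives $\operatorname{dist}(g,Y_0)\le2K\alpha$. Thus $\alpha\ge2c_0\operatorname{dist}(g,Y_0)$ for every $\eta$. ∎

**Lemma 2.** *Let $I$ be an arc with midpoint $\xi$ and $|I|=\delta<1$, and put*
$$b_I(z)=\frac{\delta}{1-(1-\delta)\bar\xi z}.$$
*Then $b_I$ is analytic near $\overline{\mathbb D}$, $b_I(0)=\delta$, and*
$$
\operatorname{Re}b_I\ge|b_I|^2\ \text{ on }\overline{\mathbb D},\qquad
|b_I|^2\ge\tfrac1{36}\ \text{ on }Q(I),\qquad
\|b_I^2\|_p^p\le\delta\ \text{ for }1\le p<\infty. \tag{2}
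$$

*Proof.* The first inequality is equivalent to $\operatorname{Re}(1/b_I)\ge1$, which is clear. On $Q(I)$ we have
$$|1-(1-\delta)\bar\xi z|\le|\xi-z|+\delta\le(\pi+2)\delta<6\delta,$$
which gives the second. The first inequality implies $|b_I|\le1$, so
$$\int|b_I|^{2p}\,dm\le\int|b_I|^2\,dm\le\int\operatorname{Re}b_I\,dm=\delta.\qquad∎$$

### The upper bounds

If $h\in Y_0$, then $T_h$ is compact on the relevant space, so
$$\|T_g\|_w\le\|T_g\|_e\le\|T_g-T_h\|=\|T_{g-h}\|.$$
Applying (B) and taking the infimum over $h$ gives every upper bound in the theorem.

## 3. The lower bounds on $H^p$

We may assume $\operatorname{dist}(g,VMOA)>0$, and by homogeneity that it equals $1$. Subtracting a $VMOA$ function from $g$ changes neither this distance nor, by (B), the two essential norms. So we may also assume $\|g\|_*\le2$.

By Lemma 1 there are arcs $I_n$ with $\delta_n=|I_n|\to0$ and $q_{I_n}(g)\ge c_0$. Put $b_n=b_{I_n}$ and $F_n=T_g(b_n^2)$. By (1) and (2),
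$$\int|F_n|^2\,dm\ge\delta_n\,q_{I_n}(F_n)^2\ge\gamma\delta_n,\qquad \gamma=(c_0/36)^2. \tag{3}$$
By (2), and by (B) for the exponents $1$ and $3$,
$$\int\big(|F_n|+|F_n|^3\big)\,dm\le M\delta_n,\qquad M=2C_1+(2C_3)^3. \tag{4}$$

Let $\varepsilon=\gamma/(2M)$ and
$$E_n=\{\zeta\in\mathbb T:\ \varepsilon\le|F_n(\zeta)|\le1/\varepsilon\}.$$
Outside $E_n$ we have $|F_n|^2\le\varepsilon(|F_n|+|F_n|^3)$. Hence (3) and (4) give
$$\gamma\delta_n\le\tfrac12\gamma\delta_n+\varepsilon^{-2}m(E_n).$$
Also $\varepsilon\,m(E_n)\le M\delta_n$ by (4). With $\kappa=\gamma\varepsilon^2/2$, we conclude that
$$m(E_n)\ge\kappa\delta_n\qquad\text{and}\qquad m(E_n)\to0. \tag{5}$$

Now let $1\le p<\infty$. By (2), the functions $f_n=\delta_n^{-1/p}b_n^2$ lie in the unit ball of $H^p$. Let $S$ be a compact operator on $H^p$ or, if $p=1$, a weakly compact one. In either case
$$\|1_{E_n}Sf_n\|_p\to0 .$$
For weakly compact $S$ this is (C). For compact $S$ it holds because the contractions $f\mapsto1_{E_n}f$ of $L^p$ tend to $0$ strongly, hence uniformly on compact sets. Therefore, by (5),
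$$
\|T_g-S\|\ge\delta_n^{-1/p}\|1_{E_n}F_n\|_p-\|1_{E_n}Sf_n\|_p\ge\varepsilon\kappa^{1/p}-o(1).
$$
So $\|T_g-S\|\ge\varepsilon\min(1,\kappa)$, a positive absolute constant. This proves both lower bounds in (i).

## 4. The lower bounds on $BMOA$ and $VMOA$

Let $X$ be either space and let $d=\operatorname{dist}(g,LMOA_0)$. By Lemma 1 there are arcs $I_n$, $n\ge1$, with
$$\delta_n=|I_n|\le4^{-n},\qquad q_{I_n}(g)\ge\frac{c_0\,d}{\log(2/\delta_n)}. \tag{6}$$
With $b_n=b_{I_n}$ and the principal branch of the logarithm, define
$$\varphi_N=\log\Big(1+\sum_{n=1}^N\frac{b_n}{\sqrt{\delta_n}}\Big). \tag{7}$$

By (2), every summand has positive real part on $\overline{\mathbb D}$. This has two consequences.

*The functions $\varphi_N$ form a bounded sequence in $VMOA$.* They are analytic near $\overline{\mathbb D}$ and satisfy $|\operatorname{Im}\varphi_N|\le\pi/2$. Parseval's identity gives $\|h-h(0)\|_2\le\sqrt2\,\|\operatorname{Im}h\|_2$ for $h\in H^2$. Taking $h=\varphi_N\circ\sigma_a$ shows that $\|\varphi_N\|_*\le\pi/\sqrt2$. Moreover,
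$$0\le\varphi_N(0)=\log\Big(1+\sum_{n\le N}\sqrt{\delta_n}\Big)\le\log2 .$$
Hence $\|\varphi_N\|_X\le3$.

*Each $\varphi_N$ is large on all of the first $N$ boxes.* The real part of the expression inside the logarithm is at least that of any one summand. So, by (2),
$$\operatorname{Re}\varphi_N\ge\tfrac12\log(1/\delta_n)-\log36\quad\text{on }Q(I_n),\text{ whenever }N\ge n. \tag{8}$$

Let $S$ be a weakly compact operator on $X$. The sequence $(S\varphi_N)$ has a weak cluster point $y$, which lies in the weak closure of each of its tails. By Mazur's theorem there are finite convex combinations
$$u_n\in\operatorname{conv}\{\varphi_N:N\ge n\}\qquad\text{with}\qquad\|Su_n-y\|_X\le1/n .$$
Since $\|u_n\|_X\le3$, for all $n$ and $k$ we have
$$\|T_g(u_n-u_k)\|_X\le6\,\|T_g-S\|+\frac1n+\frac1k. \tag{9}$$

On the other hand, (8) is preserved by convex combinations, so it holds for $u_n$ on $Q(I_n)$. Each $u_k$ is a bounded function. Thus, for fixed $k$ and large $n$, (A), (1) and (6) give
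$$
K\,\|T_g(u_n-u_k)\|_X\ \ge\ q_{I_n}(g)\inf_{Q(I_n)}|u_n-u_k|
\ \ge\ c_0\,d\;\frac{\frac12\log(1/\delta_n)-\log36-\|u_k\|_\infty}{\log(2/\delta_n)} .
$$
The right side tends to $c_0d/2$ as $n\to\infty$. Compare this with (9), letting first $n\to\infty$ and then $k\to\infty$. We obtain
$$\|T_g-S\|\ge\frac{c_0}{12K}\,d .$$
Hence $\|T_g\|_e\ge\|T_g\|_w\ge c_0d/(12K)$ on $X$, which proves the lower bounds in (ii).

Finally, suppose that $T_g$ is weakly compact on $H^1$ or on $X$. The lower bounds show that $g$ has distance $0$ from the closed subspace $VMOA$ or $LMOA_0$, respectively, and so belongs to it. By (B), this membership implies that $T_g$ is compact, and compact operators are weakly compact. The theorem is proved. ∎

## References

1. F. Albiac and N. Kalton, *Topics in Banach Space Theory*, Springer, 2006.
2. A. Aleman and J. A. Cima, An integral operator on $H^p$ and Hardy's inequality, *J. Anal. Math.* 85 (2001), 157–176.
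3. A. Aleman and A. G. Siskakis, An integral operator on $H^p$, *Complex Variables Theory Appl.* 28 (1995), 149–158.
4. O. Blasco, M. D. Contreras, S. Díaz-Madrigal, J. Martínez, M. Papadimitrakis and A. G. Siskakis, Semigroups of composition operators and integral operators in spaces of analytic functions, *Ann. Acad. Sci. Fenn. Math.* 38 (2013), 67–89.
5. R. R. Coifman and R. Rochberg, Another characterization of BMO, *Proc. Amer. Math. Soc.* 79 (1980), 249–254.
6. J. B. Garnett, *Bounded Analytic Functions*, revised ed., Springer, 2007.
7. J. Laitila, S. Miihkinen and P. J. Nieminen, Weak compactness and essential norms of integration operators, arXiv:1101.4329 (2011).
8. M. V. Leĭbov, Subspaces of the VMO space, *J. Soviet Math.* 48 (1990), 536–538.
9. S. Miihkinen, Strict singularity of a Volterra-type integral operator on $H^p$, arXiv:1509.08356 (2015).
10. Á. M. Moreno, Essential norms of fractional Volterra-type operators, arXiv:2610.37548 (2026).
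11. M. Papadimitrakis, (Weak) compactness of Hankel operators on BMOA, *Publ. Mat.* 58 (2014), 221–231.
12. K.-M. Perfekt, Duality and distance formulas in spaces defined by means of oscillation, arXiv:1110.6766 (2011).
13. K.-M. Perfekt, Weak compactness of operators acting on o–O type spaces, arXiv:1405.0502 (2014).
14. J. Rättyä, Integration operator acting on Hardy and weighted Bergman spaces, *Bull. Austral. Math. Soc.* 75 (2007), 431–446.
15. A. G. Siskakis and R. Zhao, A Volterra type operator on spaces of analytic functions, *Contemp. Math.* 232 (1999), 299–311.
16. C. Tong, M. Wang and Z. Yuan, Volterra operators on the BMOA space of Dirichlet series, arXiv:2610.21873 (2026).
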